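\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{propn}[defn]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cal}{Cal}

\title{Concave fillings of arbitrarily small volume\\
and full symplectic embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\alpha$ be a positive contact form on a closed oriented
$3$-manifold $M$. Unlike its kernel, the form has a size, measured by
$\vol(\alpha)=\int_M\alpha\wedge d\alpha$. A {\em concave filling} of
$\alpha$ is a compact symplectic $4$-manifold $(C,\omega)$ with
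$\partial C=-M$ and $\omega|_M=d\alpha$. An {\em exact cobordism} from
$(M_-,\alpha_-)$ to $(M_+,\alpha_+)$ is a compact symplectic
$4$-manifold $(X,d\lambda)$ with $\partial X=(-M_-)\amalg M_+$ and
$\lambda|_{M_\pm}=\alpha_\pm$. We write $\alpha_-\prec\alpha_+$ if there
is one, and we call $X$ a {\em Liouville domain} if $M_-$ is empty. With
the normalization $\vol(X)=\int_X\omega\wedge\omega$, Stokes' theorem
gives $\vol(X)=\vol(\alpha_+)-\vol(\alpha_-)$. Thus
$\alpha_-\prec\alpha_+$ forces $\vol(\alpha_-)<\vol(\alpha_+)$.

Concave fillings always exist. This was shown by Etnyre and
Honda~\cite{EH} and, by an explicit construction from open books, by
Gay~\cite{Gay}. The case of Stein boundaries is treated
in~\cite{LM,AO}, weakly convex boundaries in~\cite{El,Et}, and higher
dimensions in~\cite{CE,La}. These constructions rescale and insert long
collars freely, so they say nothing about the volume of the result. One
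can remove volume afterwards by blowing up many small balls, but this
creates many exceptional spheres and destroys exactness. For exact
cobordisms the question of size is subtle: when $\alpha_+$ is the round
form on $S^3$, embedded contact homology gives infinitely many
obstructions besides volume~\cite{Hu}.

We show that for one natural sequence of targets all obstructions except
volume eventually disappear. Let $\Sigma_g$ be the closed surface of
genus $g$, and let $\alpha_g$ be a connection form with fibers of length
$1$ on the circle bundle of Euler number $-2$ over $\Sigma_g$, such that
$d\alpha_g$ is the pullback of an area form. This is a Boothby--Wang
contact form. It is unique up to diffeomorphism by Moser's argument, and
$\vol(\alpha_g)=2$.

\begin{thm}\label{T:Main}
Let $\alpha$ be any contact form on any closed $3$-manifold. If
$\vol(\alpha)<2$, then $\alpha\prec\alpha_g$ for all sufficiently
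large $g$.
\end{thm}

The proof also yields a sharp form of the existence theorem for concave
fillings.

\begin{cor}\label{C:Caps}
Every contact form on a closed $3$-manifold has concave fillings of
arbitrarily small volume which are exact in the complement of one
connected symplectic surface. Every $4$-dimensional Liouville domain $W$
with $\vol(W)<2$ embeds in a closed symplectic $4$-manifold $(Z,\omega)$
with $\vol(Z)=2$, such that $[\omega]$ vanishes on $\pi_2(Z)$ and is
Poincar\'e dual to a connected symplectic surface disjoint from $W$.
\end{cor}

For convex domains we can identify the closed manifold. Write
$\Sigma_g(a)$ for $\Sigma_g$ with an area form of area $a$. For a convex
body $U\subset\R^4$, let $c(U)$ be its Ekeland--Hofer--Zehnder capacity.
When $\partial U$ is smooth this is the least action of a closed
characteristic. An embedding of a compact set will always mean an
embedding of a neighborhood of it.

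\begin{thm}\label{T:Convex}
Let $U_1,\dots,U_m\subset\R^4$ be convex bodies, let $U$ be their
disjoint union, and let $a,b>0$.
\begin{enumerate}
\item $U$ embeds symplectically in $\Sigma_g(a)\times\Sigma_h(b)$ for
all large $g$ and $h$ if and only if $\vol(U)<2ab$.
\item $U$ embeds symplectically in $S^2(a)\times\Sigma_h(b)$ for all
large $h$ if and only if $\vol(U)<2ab$ and $c(U_j)<a$ for every $j$.
\end{enumerate}
\end{thm}

Here $2ab$ is the volume of the target. The closest earlier results known
to us are those of Latschev, McDuff and Schlenk~\cite{LMS} and of Entov
and Verbitsky~\cite{EV1,EV2}, who found full packings of tori and
hyperk\"ahler manifolds by balls, by ellipsoids and in some cases by
polydisks. Their targets are fixed, but their domains are toric. In
theorem~\ref{T:Convex} the domains are arbitrary convex bodies and the
genus depends on them.

In theorem~\ref{T:Main} the dependence of the genus on $\alpha$ cannot be
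avoided.

\begin{thm}\label{T:Genus}
For every contact form $\alpha_+$ on a closed $3$-manifold there is a
constant $C$ such that $t\alpha_g\prec\alpha_+$ implies $tg\leq C$. In
particular there are contact forms of arbitrarily small volume with no
exact cobordism to $\alpha_+$.
\end{thm}

Our plan follows that of~\cite{Gay}: we choose an open book and attach
handles until its monodromy is standard. The difference is that we must
standardize the return map of the Reeb flow itself, rather than its
mapping class, and we must do so with handles of negligible volume. The
handles we use multiply the return map by commutators. Modulo commutators
the only invariant of the return map is its Calabi invariant, which is
the volume.

Several ingredients have appeared before. Eliashberg~\cite{El}, using a
lemma of Kotschick and Morita~\cite{KM}, filled symplectic mapping tori by
flat bundles over surfaces. Our handles are versions of those of
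Avdek~\cite{Av}, and our hypersurfaces are spinal open books in the sense
of~\cite{BV,LVW}. The relation between volume and the Calabi invariant is
central to~\cite{ABHS}. Edtmair~\cite{Ed} used disk-like surfaces of
section and the Gromov--McDuff theorem to embed convex domains in
cylinders, and we use his idea in proposition~\ref{P:Recognize}(1).

We obtain no effective upper bound on the genus. We also do not know
whether theorem~\ref{T:Convex}(1) holds for all star-shaped domains, or
whether theorem~\ref{T:Main} has an analogue in higher dimensions.

\section{Fibered cobordisms and three building blocks}

Throughout, $S^1=\R/\Z$. We refer to~\cite{MS1} for the standard facts of
symplectic topology. We often use the collar theorem, in its relative and
parametric forms: a symplectic form near a hypersurface is determined by
its restriction to the hypersurface. It allows us to glue exact
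symplectic manifolds along hypersurfaces on which their primitives differ
by an exact form. We adjust primitives by exact forms for this purpose
without comment.

A {\em Liouville surface} $(P,\beta)$ is a compact oriented surface with
a $1$-form such that $d\beta>0$ on $P$ and $\beta>0$ along $\partial P$.
Its area is written $|P|$. We call it {\em simple} if $P$ and
$\partial P$ are connected.

\begin{defn}
Let $(P,\beta)$ and $(B,\sigma)$ be Liouville surfaces, with $B$ simple,
and let $\theta\in S^1$ be an oriented parameter on $\partial B$. A {\em
fibered cobordism} with {\em page} $P$ and {\em base} $B$ is a compact
symplectic $4$-manifold with corners $(X,d\lambda)$, whose boundary is
divided as $(-M)\amalg(E\cup N)$ so that the following hold.
\begin{enumerate}
\item $M$ is closed, possibly empty, and $\lambda|_M$ is a positive
contact form. We say that $X$ {\em starts at} $\lambda|_M$.
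\item $E=\partial P\times B$, and a neighborhood of $E$ in $(X,\lambda)$
is identified with a neighborhood of $E$ in $(P\times B,\beta+\sigma)$.
The corner of $X$ is $\partial E=\partial N$.
\item The function $\theta$ is extended from a neighborhood of
$\partial N$ to a fibration $N\to S^1$ with $d\lambda>0$ on the fibers.
The fiber $(\theta^{-1}(0),\lambda)$ is identified with $(P,\beta)$,
compatibly with (2).
\end{enumerate}
We put $v(X)=\vol(X)+\vol(\lambda|_M)$. We call $X$ {\em standard} if $M$
is empty and $X$ is joined to $P\times B$ by a smooth path of fibered
cobordisms with page $P$ and base $B$.
\end{defn}

Let $\G(P)$ be the group of diffeomorphisms $\kappa$ of $P$ which are the
identity near $\partial P$ and satisfy $\kappa^*\beta-\beta=dF_\kappa$
for a function $F_\kappa$ vanishing near $\partial P$. Since
$F_{\kappa\kappa'}=F_\kappa\circ\kappa'+F_{\kappa'}$, the formula
$\Cal(\kappa)=\int_PF_\kappa\,d\beta$ defines a homomorphism
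$\G(P)\to\R$.

In a fibered cobordism the line field $\ker d\lambda|_N$ is transverse to
the fibers. Following it from $\theta^{-1}(0)$ gives a map
$\tau\colon P\times[0,1]\to N$ with $\theta(\tau(p,t))=t$ and
$\tau^*d\lambda=d\beta$. Hence
\[ \tau^*\lambda=\beta+\sigma|_{\partial B}+dF, \]
where $F$ vanishes on $P\times\{0\}$ and near $\partial P\times[0,1]$.
The {\em holonomy} $\psi=\tau(\cdot,1)$ therefore lies in $\G(P)$, with
$F_\psi=F(\cdot,1)$. By Stokes' theorem $v(X)$ is the integral of
$\lambda\wedge d\lambda$ over $E\cup N$, so
\begin{equation}\label{E:Volume}
v(X)=2|P||B|+\Cal(\psi).
\end{equation}

\begin{rmk}\label{R:Match}
Say that $X$ and $X'$ {\em match} if they have the same page, base and
holonomy. Then $\tau'\circ\tau^{-1}$ is a diffeomorphism $N\to N'$ which
pulls $\lambda'$ back to $\lambda+d(F'-F)$. The function $F'-F$ is well
defined on $N$ because it vanishes for $t=0$ and $t=1$. By the collar
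theorem, neighborhoods of $E\cup N$ and $E'\cup N'$ are exactly
symplectomorphic, by a map which is the identity near $E$. So if $X'$ lies
in the interior of a symplectic manifold, we may cut it out and insert $X$
in its place. If $\lambda'$ extends to a primitive on the ambient
manifold, the result is again exact.
\end{rmk}

There are two elementary ways to enlarge a fibered cobordism. First, if
$P$ is a subsurface of a Liouville surface $P'$ whose form extends
$\beta$, we can glue $(P'\setminus P)\times B$ to $E$. This {\em enlarges
the page} to $P'$ and increases $v$ by $2(|P'|-|P|)|B|$.

Second, let $H\geq0$ be a function on $N$ vanishing near $\partial N$.
Attach $N\times[0,\infty)$ to $X$, with the primitive
$\lambda|_N+y\,d\theta$, where $y\in[0,\infty)$. Then
$X\cup\{y\leq H\}$ is a fibered cobordism with the same page and base, in
which $\lambda|_N$ has been replaced by $\lambda|_N+H\,d\theta$. We call
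this {\em raising $X$ by $H$}. It increases $v$ by
$2\int_NH\,d\theta\wedge d\lambda$, and it preserves being standard.

Raising $P\times B$ by $H$ gives the {\em graph domain} $\Gamma(H)$. It is
standard, and it lies in $P\times B'$, where $B'$ is $B$ with a collar of
area $\max H$ attached. Its holonomy is the time-one map of the
Hamiltonian $H$, with a suitable sign convention.

A {\em plateau} on $P$ is a function $\rho$ which vanishes near
$\partial P$, is a nonincreasing function of $x$ on a collar of
$\partial P$ where $\beta=x\,dz$ with $x>0$, and equals $1$ elsewhere. It
can be chosen equal to $1$ on any given compact subset of the interior.

Here are the three building blocks. Their proofs are in
section~\ref{S:Blocks}. The first turns a contact form into a fibered
cobordism at almost no cost in volume.

\begin{propn}\label{P:Start}
Let $\alpha$ be a contact form on a closed $3$-manifold and let
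$\epsilon>0$. There is a number $a_0$ such that, for every sufficiently
small $\eta>0$, there is a fibered cobordism $X$ starting at $\alpha$ whose
page has area $a_0$, whose base is a disk of area $\eta$, and for which
$v(X)<\vol(\alpha)+\epsilon$.

If $\alpha$ is the standard contact form on the boundary of a smooth
uniformly convex body $U\subset\R^4$, then the page can be taken to be a
disk, with $a_0<c(U)+\epsilon$.
\end{propn}

The second replaces an arbitrary holonomy by that of a nearly flat graph,
again at almost no cost.

\begin{propn}\label{P:Straighten}
Let $X$ be a fibered cobordism with simple page $P$ and base $B$. Suppose
that $P$ has genus at least $3$, or that the holonomy is isotopic to the
identity relative to $\partial P$. Let $b$ satisfy $b>|B|$ and
$2|P|b>v(X)$. Then $X$ is contained in a fibered cobordism $X^+$, starting
at the same contact form, with page $P$ and some base $B^+$, which matches
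a graph domain $\Gamma(T\rho)$. Here $\rho$ is a plateau and $T\geq0$ is a
constant with $|B^+|+T<b$. If $X$ is standard, so is $X^+$.
\end{propn}

Note that $\Gamma(T\rho)$ lies in the product of $P$ with a simple surface
of area $b$. The third building block is needed only for
theorem~\ref{T:Convex}, where we must control the interior as well as the
boundary.

\begin{propn}\label{P:Recognize}
Let $X$ be a fibered cobordism with $M$ empty.
\begin{enumerate}
\item If the page and the base are disks, then $X$ is standard.
\item If $X$ is standard and matches $\Gamma(T\rho)$, where $\rho$ is a
plateau and $T\geq0$, then every compact subset of the interior of $X$
embeds symplectically in $\Gamma(T\rho)$.
\end{enumerate}
\end{propn}

\section{How to assemble the fillings and embeddings}

The page given by proposition~\ref{P:Start} may have very large area, and
our operations never decrease the area of the page. We deal with this by
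exchanging the roles of page and base.

\begin{lemma}\label{L:Swap}
Let $P$ and $B$ be simple Liouville surfaces, let $b>|B|$ and let
$\epsilon>0$. Then $P\times B$ embeds exactly in the interior of a graph
domain $\Gamma$ which has a simple page of area $b$, a base of area less
than $\epsilon$, and $v(\Gamma)<2|P||B|+\epsilon$.
\end{lemma}

\begin{proof}
Choose a subsurface $P_0\subset P$ of very small area whose complement is
a collar of $\partial P$. After changing $\beta$ by an exact form, this
collar is $S^1\times(0,|P|-|P_0|]$ with $\beta=(|P_0|+y)\,d\theta$. Add a
collar to $B$ to get a simple surface $B'$ of area $b$. Let
$\chi\colon B'\to[0,1]$ equal $1$ near $B$ and have support in a small
neighborhood of $B$. The graph domain $\Gamma(|P|\chi)$ with page $B'$ and
base $P_0$ contains $B\times P$ in its interior, and its volume is
$2b|P_0|+2|P|\int\chi\,d\sigma$.
\end{proof}

\begin{lemma}\label{L:Product}
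Suppose that $\vol(\alpha)<2ab$. Then there are simple Liouville surfaces
$P$ and $B$ with $|P|<a$ and $|B|<b$, a graph domain $\Gamma$ embedded
exactly in the interior of $P\times B$, and a fibered cobordism which
starts at $\alpha$ and matches $\Gamma$.
\end{lemma}

\begin{proof}
Choose $a'<a$, $b'<b$ and $V$ with $\vol(\alpha)<V<2a'b'$. Apply
proposition~\ref{P:Start} with $\epsilon=(V-\vol(\alpha))/2$. Choose
$a_1>a_0$ so large that $b_1=V/(2a_1)$ is less than $b'$. By adding thin
$1$-handles and a collar, enlarge the page to a simple surface $P_1$ of
genus at least $3$ and area $a_1$. This costs $2(a_1-a_0)\eta$, so for
small $\eta$ we still have $v<V$, and also $\eta<b_1$.

Proposition~\ref{P:Straighten} now gives a fibered cobordism $X_1$ which
starts at $\alpha$ and matches a graph domain
$\Gamma_1\subset P_1\times B_1$, where $|B_1|=b_1$. By
lemma~\ref{L:Swap}, $P_1\times B_1$ lies in the interior of a graph domain
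$\Gamma_2$ with a simple page of area $b'$, a base of area less than $a'$,
and $v(\Gamma_2)<2a'b'$.

Cut $\Gamma_1$ out of $\Gamma_2$ and insert $X_1$. The result is a fibered
cobordism which starts at $\alpha$ and matches $\Gamma_2$, so its holonomy
is isotopic to the identity. Apply proposition~\ref{P:Straighten} again,
with $a'$ as the bound for the base. We get a fibered cobordism which
matches a graph domain in a product of simple surfaces of areas $b'$ and
$a'$. Adding thin collars to these surfaces gives $B$ and $P$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{T:Main}]
Apply lemma~\ref{L:Product} with $a=b=1$, and call the fibered cobordism
$X$. For large $g$ we can write $g=g_1+g_2$, where $g_1$ exceeds the genus
of $P$ and $g_2$ exceeds the genus of $B$. Then
\[ \Gamma\subset P\times B\subset Z_0=\Sigma_{g_1}(1)\times\Sigma_{g_2}(1). \]
Choose points $p\notin P$ and $q\notin B$, and smooth the double point of
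$(\Sigma_{g_1}\times\{q\})\cup(\{p\}\times\Sigma_{g_2})$. This gives a
connected symplectic surface $D$ disjoint from $P\times B$. It has genus
$g$, area $2$ and self-intersection $2$, and it is Poincar\'e dual to the
symplectic form $\omega$ of $Z_0$.

Thus $\omega$ has a primitive $\lambda'$ on $Z_0\setminus D$. Since $P$
and $B$ are simple, the restriction $H^1(Z_0;\R)\to H^1(P\times B;\R)$ is
onto. After adding a closed form we may therefore assume that $\lambda'$
extends the given primitive on $\Gamma$. Replacing $\Gamma$ by $X$ gives a
connected concave filling
\begin{equation}\label{E:Cap}
C=(Z_0\setminus\Gamma)\cup X
\end{equation}
of $\alpha$, with a primitive on $C\setminus D$ which restricts to
$\alpha$ on the boundary.

A punctured tubular neighborhood of $D$ is symplectomorphic to
$(Y\times[s_0,1),d(s\alpha_g))$ for some $s_0<1$. Here $Y\to D$ is the
circle bundle carrying $\alpha_g$, and $D$ lies at $s=1$. On
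$Y\times\{s_0\}$ the form $\lambda'-s_0\alpha_g$ is closed. The Euler
number is nonzero, so up to an exact form it is the pullback of a closed
form $\nu$ on $D$. The form $\alpha_g+\nu/s_0$ is another connection form
with the same curvature, so it is diffeomorphic to $\alpha_g$. Removing
the tubular neighborhood from $C$ therefore shows that
$\alpha\prec s_0\alpha_g$, and a piece of the symplectization gives
$s_0\alpha_g\prec\alpha_g$.
\end{proof}

\begin{proof}[Proof of corollary~\ref{C:Caps}]
Since $v(X)=v(\Gamma)$, the filling~(\ref{E:Cap}) has volume
$2-\vol(\alpha)$. For the first statement, rescale $\alpha$ so that its
volume is just below $2$, and then rescale $C$ back.

For the second, let $\alpha$ be the boundary form of $W$ and put
$Z=W\cup C$. This has volume $2$. Its symplectic form is exact off $D$, so
its class is dual to a multiple of $D$. The multiple is $1$, because the
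area and the self-intersection of $D$ are equal.

The complements of $P$ and $B$ have positive genus. So there are maps of
degree one from $\Sigma_{g_1}$ and $\Sigma_{g_2}$ to $T^2$ which are
constant on $P$ and $B$ respectively. They induce two maps $Z\to T^2$,
constant on $W\cup X$, whose regular fibers have classes adding up to
$[D]$. Hence $[\omega]$ is pulled back from $T^4$, and it vanishes on
$\pi_2(Z)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{T:Convex}]
We first prove that the conditions are sufficient. Volume and capacity are
continuous on convex bodies, so after enlarging the $U_j$ slightly we may
assume that they are smooth and uniformly convex. We claim:

\medskip\noindent
$(*)$ {\em If $c(U_j)<a_1$ and $\vol(U_j)<2a_1b_1$, then $U_j$ embeds in
the product of a disk of area $a_1$ with a simple surface of area $b_1$.}
\medskip

To see this, glue to $U_j$ the fibered cobordism from the second part of
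proposition~\ref{P:Start}, with $\epsilon$ and $\eta$ small, and enlarge
the page to a disk of area $a_1$. The result has $v<2a_1b_1$, and it is
standard by proposition~\ref{P:Recognize}(1).
Propositions~\ref{P:Straighten} and~\ref{P:Recognize}(2) then give $(*)$.

Choose $a'<a$ and numbers $b_j$ with $\vol(U_j)<2a'b_j$ and $\sum b_j<b$.
In case (2) we also require $c(U_j)<a'$ for all $j$. Then $(*)$ embeds
$U_j$ in $S^2(a)\times B_j$, where $B_j$ is a simple surface of area
$b_j$. For all large $h$ the surfaces $B_j$ embed disjointly in
$\Sigma_h(b)$, which settles case (2).

In case (1), use $(*)$ with a very large disk. This embeds $U_j$ in a
product $P\times B$ with $|B|<b_j$ and $|P||B|<a'b_j$. By
lemma~\ref{L:Swap} this product lies in the interior of a graph domain
with a page of area $b_j$, a base of area less than $a'$, and $v<2a'b_j$.
Graph domains are standard. So propositions~\ref{P:Straighten}
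and~\ref{P:Recognize}(2) embed $U_j$ in a product $P_j\times B_j$ of simple
surfaces of areas $a'$ and $b_j$. For all large $g$ and $h$, each $P_j$
embeds in $\Sigma_g(a)$ and the $B_j$ embed disjointly in $\Sigma_h(b)$.

The volume condition is clearly necessary. The necessity of $c(U_j)<a$ in
(2) is a standard form of nonsqueezing. An embedding of $U_j$ extends to a
slightly larger smooth uniformly convex body $U'$ with nondegenerate Reeb
flow and $c(U')>c(U_j)$. For every compatible almost complex structure on
$S^2(a)\times\Sigma_h(b)$, with $h\geq1$, there is a holomorphic sphere in
the class of the first factor through any given point~\cite{MS2}. Take the
point inside $U'$ and stretch the neck along $\partial U'$. By the
compactness theorem of~\cite{BEHWZ} we obtain a closed Reeb orbit on
$\partial U'$ of action at most $a$. Hence $c(U')\leq a$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{T:Genus}]
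After rescaling we may assume that $\vol(\alpha_+)<2$. Fix a concave
filling of $\alpha_+$ of the form~(\ref{E:Cap}), and let $g_+$ be the
genus of its surface $D$. Inside
$(\Sigma_{g_1}\setminus P)\times(\Sigma_{g_2}\setminus B)$ there are two
tori of square zero which meet once and are disjoint from $D$. So this
filling has $b_2^+\geq2$.

Suppose that $t\alpha_g\prec\alpha_+$, and let $0<t'<t$. Let $Y$ be the
manifold carrying $\alpha_g$. Take $(Y\times[t',t],d(s\alpha_g))$ and
collapse the circle fibers at $s=t'$. This is a symplectic disk bundle
whose zero section $S$ has genus $g$, area $2t'$ and self-intersection
$-2$. Glue the disk bundle, the exact cobordism and the concave filling
together to get a closed connected symplectic manifold $(Z,\omega)$ with
$b_2^+\geq2$.

The form $\omega$ is exact off $S\cup D$. Comparing areas, its class is
dual to $[D]-t'[S]$. Let $K_Z$ be the canonical class. The adjunction
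formula gives $K_Z\cdot D=2g_+-4$ and $K_Z\cdot S=2g$.
Taubes~\cite{Ta} proved that $K_Z\cdot[\omega]\geq0$ whenever
$b_2^+\geq2$. Hence $t'g\leq g_+-2$, and letting $t'\to t$ gives the
bound. The forms $g^{-2/3}\alpha_g$ violate this bound for large $g$, and
their volumes tend to zero.
\end{proof}

\section{Proofs for the building blocks}\label{S:Blocks}

We begin with proposition~\ref{P:Start}. The point is to find an open book
adapted to a form which is $C^0$-close to $\alpha$.

Let $\xi=\ker\alpha$ and let $R$ be the Reeb field of $\alpha$. For a
function $u$, the Reeb field of $e^u\alpha$ is a positive multiple of
$R+X_u$, where $X_u\in\xi$ is defined by $d\alpha(X_u,\cdot)=du$ on $\xi$.
Note that $X_u$ is linear in $u$.

Let $K$ be a link transverse to $\xi$. Near each component there are
{\em polar coordinates} $(z,r,\varphi)\in S^1\times[0,r_0)\times S^1$,
with any prescribed framing, in which
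\[ \alpha=e^f\alpha_0,\qquad \alpha_0=dz+r^2d\varphi, \]
where $f$ is smooth and is constant along the component. Regarding
$\{r=0\}$ as a boundary torus defines the blow-up $\widehat M$ of $M$
along $K$.

\begin{lemma}\label{L:Binding}
Let $u\colon M\to\R$ be continuous and constant on each component of $K$,
and let $\theta\colon M\setminus K\to S^1$. Suppose that both extend
smoothly to $\widehat M$, and that:
\begin{itemize}
\item $d\theta(R+X_u)>0$ on $M\setminus K$;
\item near $K$ the difference $\theta-\varphi$ lifts to a real function,
and $\partial_\varphi\theta>0$ at $r=0$.
\end{itemize}
Then there are a smooth function $u_1$ on $M$, arbitrarily $C^0$-close to
$u$, and a fibration $\theta_1\colon M\setminus K\to S^1$ homotopic to
$\theta$, such that $d\theta_1(R+X_{u_1})>0$. Moreover, near $K$ we have
$\theta_1=\varphi$ and
\[ e^{u_1}\alpha=\ell(y)\,dz+y\,d\varphi, \]
where $y$ is an increasing reparametrization of $r^2$ and $\ell'<0$.
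\end{lemma}

\begin{proof}
We work near one component of $K$, and in this proof we form the fields
$X_G$ with respect to $\alpha_0$, whose Reeb field is $\partial_z$. For
any function $G$ we have $d\varphi(X_G)=-\partial_rG/2r$, and for a
function $w(r)$ we have
\[ X_w=-\frac{w'(r)}{2r}\,(\partial_\varphi-r^2\partial_z). \]

Choose a $C^0$-small nonincreasing function $w(r)$ with $w'=-r^{-1/2}$
near $r=0$, supported in a tube on which
$d\theta(\partial_\varphi-r^2\partial_z)>0$. Put $G=f+u+w$. Then
$d\theta(\partial_z+X_G)>0$ still holds.

Next put $\theta_1=\varphi+\chi(r)(\theta-\varphi)$, where $\chi$ rises
from $0$ to $1$ on $[\delta,2\delta]$ and $|\chi'|\leq2/\delta$. On
$\{0<r\leq2\delta\}$ we have the following estimates, with constants
independent of small $\delta$. The function $\partial_\varphi\theta_1$ has
a positive lower bound and $\partial_z\theta_1$ is bounded, so
$d\theta_1(X_w)\geq c\,r^{-3/2}$. The function $f+u$ is Lipschitz, so
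$\partial_z+X_{f+u}$ is bounded. Finally $|d\theta_1|\leq C/r$. Hence
$d\theta_1(\partial_z+X_G)>0$ for small $\delta$.

On $\{0<r\leq\delta\}$ we have $\theta_1=\varphi$, and this inequality
says that $\partial_rG<0$. The function $G$ is continuous and has a
constant value $m$ on the component of $K$. So
$G_0=m+\delta^2-r^2$ satisfies $G_0\geq G$ for $r\leq\delta$. Let
$\chi_1(r)$ be nondecreasing, equal to $0$ near $0$ and equal to $1$ near
$\delta$. Then $G_1=(1-\chi_1)G_0+\chi_1G$ is smooth across $K$, and for
$r>0$
\[ \partial_rG_1=(1-\chi_1)\partial_rG_0+\chi_1\partial_rG
   +\chi_1'(G-G_0)<0 . \]
It is $C^0$-close to $G$ when $\delta$ is small. Extend $G_1$ by $G$ and
put $u_1=G_1-f$. Near $K$ the form $e^{G_0}\alpha_0$ has the required
shape, with $y=r^2e^{G_0}$ and $\ell=e^{G_0}$. The map $\theta_1$ is a
submersion which is standard near $K$, so it is a fibration.
\end{proof}

To satisfy the hypotheses of this lemma we use two known theorems. The
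first is due to Ibort, Mart\'\i nez-Torres and Presas~\cite{IMP}. We quote
it in the form given by Giroux in the proof of Th\'eor\`eme~10
of~\cite{Gi}. Fix a complex structure on $\xi$ compatible with $d\alpha$,
and use the associated metric on $M$.

\begin{thm}\label{T:IMP}
There are constants $C,\gamma>0$ and, for all large $k$, smooth functions
$s_k\colon M\to\C$ such that
\[ |ds_k-iks_k\alpha|\leq Ck^{1/2},\qquad |\bar\partial_\xi s_k|\leq C \]
everywhere, and $|\partial_\xi s_k|\geq\gamma k^{1/2}$ wherever
$|s_k|\leq\gamma$.
\end{thm}

The second combines the main theorem of Abbondandolo, Edtmair and
Kang~\cite{AEK} with a result of Florio and Hryniewicz~\cite{FH}, as
explained in the introduction of~\cite{AEK}.

\begin{thm}\label{T:AEK}
On the boundary $M$ of a smooth uniformly convex body $U\subset\R^4$,
every closed Reeb orbit $K$ of action $c(U)$ bounds a $\partial$-strong
disk-like global surface of section. That is, the lift of this disk to
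$\widehat M$ is transverse to the lifted Reeb flow, including along the
boundary, and meets every orbit in forward and backward time.
\end{thm}

\begin{proof}[Proof of proposition~\ref{P:Start}]
We first find $K$, $u$ and $\theta$ as in lemma~\ref{L:Binding}, with $u$
as $C^0$-small as we please.

In the general case, fix a small number $\epsilon'>0$. Let $u_0$ be a
function on $[0,\infty)$ with $u_0'=-\epsilon'$ on $[0,\gamma/2]$, with
$-\epsilon'\leq u_0'\leq0$ everywhere, and with $u_0=0$ on
$[\gamma,\infty)$. For large $k$ put
\[ s=s_k,\qquad K=s^{-1}(0),\qquad u=u_0(|s|),\qquad
   \theta=\frac{\arg s}{2\pi}. \]
On $\{|s|\leq\gamma\}$ the map $ds\colon\xi\to\C$ is an
orientation-preserving isomorphism. Its Jacobian $J$ with respect to
$d\alpha$ is at least $ck$, where $c>0$ does not depend on $k$. So $K$ is
a transverse link, $u$ and $\theta$ are smooth on $\widehat M$, and the
second hypothesis of the lemma holds for the framing given by $s$.

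On the same set we have
$d\alpha|_\xi=J^{-1}|s|\,d|s|\wedge d\arg s$, and so
$d\arg s(X_u)=-Ju_0'(|s|)/|s|$. Therefore
\[ 2\pi\,d\theta(R+X_u)\geq k-\frac{Ck^{1/2}}{|s|}
   -\frac{J\,u_0'(|s|)}{|s|}. \]
The last term is nonnegative, and it is at least $c\epsilon'k/|s|$ where
$|s|\leq\gamma/2$. For large $k$ it dominates the middle term there, while
the first term dominates where $|s|\geq\gamma/2$. This is the first
hypothesis.

In the convex case take $K$ from theorem~\ref{T:AEK}, and take $u=0$. The
global section gives a fibration $\theta\colon\widehat M\to S^1$ with disk
fibers and with $d\theta(R)>0$ on all of $\widehat M$. Orient the disk by
$d\alpha$. By Stokes' theorem its boundary is $K$ with the Reeb
orientation, so $\theta-\varphi$ lifts to a real function when the polar
coordinates have the framing of the disk.

It remains to arrange that $\partial_\varphi\theta>0$. Let $\Phi_t$ be the
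lifted Reeb flow. Near $\partial\widehat M$ define the average
\[ \varphi_L=\varphi+\frac1L\int_0^L\!\!\int_0^t
   d\varphi(R)\circ\Phi_{t'}\,dt'\,dt . \]
Then $d\varphi_L(R)=\frac1L\int_0^Ld\varphi(R)\circ\Phi_t\,dt$. Since
$\theta-\varphi$ is bounded, this is positive on $\partial\widehat M$ for
large $L$. On $\partial\widehat M$ the flow maps each circle
$\{z=\text{const}\}$ to another by an orientation-preserving
diffeomorphism, so $\partial_\varphi\varphi_L>0$ there. Now replace
$\theta$ by $\varphi_L+\chi(\log r)(\theta-\varphi_L)$, where $\chi$ rises
from $0$ to $1$ inside a tube on which $d\varphi_L(R)$ has a positive
lower bound. The function $R(\log r)$ is bounded, because the lifted flow
is smooth and tangent to $\partial\widehat M$. If $\chi'$ is small enough,
the new $\theta$ therefore satisfies both hypotheses.

In either case apply lemma~\ref{L:Binding}, and add a small constant to
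$u_1$ to make it positive. The region of the symplectization between
$\alpha$ and $\alpha_1=e^{u_1}\alpha$ has volume less than $\epsilon/2$ if
our choices are small enough. The form $d\alpha_1$ is positive on the
fibers of $\theta_1$.

Over a neighborhood of a component of $K$, the symplectization has
coordinates $(x,z,y,\varphi)$ in which the Liouville form is
$x\,dz+y\,d\varphi$, and the graph of $\alpha_1$ is $\{x=\ell(y)\}$. Fix
$x_1$ slightly larger than $\ell(0)$. For small $\eta$, add to our region
the tube
\[ \{\,y\leq\eta,\ \ \ell(y)\leq x\leq x_1\,\}. \]
Fill in the reentrant corner at $(x,y)=(\ell(\eta),\eta)$, within
$\{y\leq2\eta\}$, so that $y$ is a smooth function of $x$ along the new
boundary. There $\theta_1$ extends as $\varphi$, and the symplectic form
restricts to $dx\wedge dz$ on its fibers.

Doing this for every component gives a fibered cobordism. Its face $E$ is
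the union of the sets $\{x=x_1,\ y\leq\eta\}$, and its base is the disk
$\{y\leq\eta\}$ with $\sigma=y\,d\varphi$. The volume of the tubes tends
to zero with $\eta$. By Stokes' theorem the area $a_0$ of the page is the
sum of the numbers $x_1$, which does not depend on $\eta$. In the convex
case the page is a disk, because $\theta_1$ is homotopic to a fibration by
disks, and $x_1$ is close to the action $c(U)$ of $K$.
\end{proof}

For proposition~\ref{P:Straighten} we need two algebraic facts. The
mapping class group of a compact connected surface of genus at least $3$
is perfect; see~\cite[Section~5.1]{FM}. By a theorem of Banyaga~\cite{Ba},
the kernel of the Calabi homomorphism on the group of compactly supported
Hamiltonian diffeomorphisms of a connected open exact symplectic manifold
is perfect.

\begin{lemma}\label{L:Commutators}
Let $P$ be simple and let $\kappa\in\G(P)$ satisfy $\Cal(\kappa)=0$. If
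$\kappa$ is isotopic to the identity relative to $\partial P$, it is a
product of commutators of compactly supported Hamiltonian diffeomorphisms.
If $P$ has genus at least $3$, then in any case $\kappa$ is a product of
commutators in $\G(P)$.
\end{lemma}

\begin{proof}
Suppose that $\kappa$ is isotopic to the identity. By Moser's theorem the
isotopy can be taken to be area-preserving and compactly supported in the
interior. Its flux is the compactly supported class of
$\kappa^*\beta-\beta$, which is zero, so $\kappa$ is Hamiltonian. On
Hamiltonian diffeomorphisms $\Cal$ is a nonzero multiple of the Calabi
homomorphism, so Banyaga's theorem applies.

Next, every mapping class has a representative in $\G(P)$. Indeed, Moser's
theorem gives an area-preserving representative $\kappa'$. Since
$\partial P$ is connected, the class $[\kappa'^*\beta-\beta]$ can be
cancelled by composing $\kappa'$ with the flow of a compactly supported
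symplectic vector field. So in genus at least $3$ we can multiply $\kappa$
by commutators in $\G(P)$ to make it isotopic to the identity. This does
not change $\Cal$, and we are in the first case.
\end{proof}

\begin{proof}[Proof of proposition~\ref{P:Straighten}]
Let $\psi$ be the holonomy. If $\Cal(\psi)<0$, raise $X$ until
$\Cal(\psi)=0$. By~(\ref{E:Volume}) the hypotheses still hold. So we may
assume that $\Cal(\psi)\geq0$, and then
\[ |B|+\frac{\Cal(\psi)}{2|P|}=\frac{v(X)}{2|P|}<b . \]
Choose a plateau $\rho$ whose integral is so close to $|P|$ that
$T=\Cal(\psi)/(2\int\rho\,d\beta)$ satisfies $|B|+T<b$. The holonomy
$\psi_T$ of $\Gamma(T\rho)$ does not depend on the base. It is isotopic to
the identity, and $\Cal(\psi_T)=\Cal(\psi)$ by~(\ref{E:Volume}).
Lemma~\ref{L:Commutators} therefore expresses $\psi^{-1}\psi_T$ as a
product of $n$ commutators, for some $n$.

Choose an arc $I\subset\partial B$ not containing $\theta=0$, and use
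$\tau$ to identify $\theta^{-1}(I)\subset N$ with $P\times I$. By the
collar theorem, a neighborhood of this set in $X$ is the product of $P$
with a neighborhood of $I$ in $B$. After changing $\lambda$ by the
differential of a function supported near $P\times I$ and away from $E$,
we have $\lambda=\beta+\sigma$ there.

Attach $2n$ bands $Q_j=[0,1]\times[-1,1]$ to $B$ along $I$, in $n$
consecutive linked pairs. Extend $\sigma$ over them as over Weinstein
$1$-handles, so that the result $B^+$ is a simple Liouville surface. The
number $n$ is already fixed, so we can make the bands thin enough that
$|B^+|+T<b$.

Given $\kappa_1,\dots,\kappa_{2n}\in\G(P)$, glue $P\times Q_j$ to $X$,
using the identity of $P$ at the end $t=0$ of $Q_j$ and using $\kappa_j$
at the end $t=1$. Let $\chi(t)$ equal $0$ near $0$ and $1$ near $1$, and
give $P\times Q_j$ the primitive
\[ \beta+\sigma+d\bigl(\chi(t)F_{\kappa_j}\bigr). \]
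This equals $\beta+\sigma$ near $t=0$ and near $\partial P\times Q_j$, and
it equals $\kappa_j^*\beta+\sigma$ near $t=1$. So the primitives fit
together, and we obtain a fibered cobordism $X^+$ with page $P$ and base
$B^+$.

The symplectic form on $P\times Q_j$ is the product form, so the
characteristics run along the sides of $Q_j$ with constant $P$-coordinate.
Crossing $Q_j$ in one direction applies $\kappa_j$, and crossing it in the
other applies $\kappa_j^{-1}$. The circle $\partial B^+$ crosses the two
bands of a linked pair in turn, and then crosses them in turn in the
opposite directions. Each pair thus contributes one commutator, and any
commutator can be obtained in this way. The holonomy of $X^+$ is $\psi$
composed with these $n$ commutators. For a suitable choice of the
$\kappa_j$ it equals $\psi_T$.

Finally, suppose that $X$ is standard. Then $\psi$ is isotopic to the
identity, so we may take the $\kappa_j$ to be Hamiltonian. Deforming each
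$\kappa_j$ to the identity within $\G(P)$ joins $X^+$ to the fibered
cobordism obtained from $X$ with untwisted bands. By the parametric collar
theorem, untwisted bands can be attached along the whole path from $X$ to
$P\times B$. This joins $X^+$ to $P\times B^+$.
\end{proof}

\begin{rmk}
Each piece $P\times Q_j$ consists of one $4$-dimensional $1$-handle and
one $2$-handle for each $1$-handle of $P$. Its volume is $2|P||Q_j|$,
however complicated $\kappa_j$ may be. The complexity of the Reeb flow
affects the number of bands, but not their total volume.
\end{rmk}

For the last building block we use the Gromov--McDuff theorem in the
following form~\cite[Theorem~9.4.2]{MS2}. Let $Y$ be a connected
symplectic $4$-manifold with no symplectic sphere of square $-1$. Suppose
that the complement of a compact set $A\subset Y$ is identified
symplectically with the complement of a compact star-shaped set in $\R^4$.
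Then $Y$ is symplectomorphic to $\R^4$, by a map which agrees with the
given identification outside any prescribed neighborhood of $A$.

\begin{proof}[Proof of proposition~\ref{P:Recognize}(1)]
Identify $P$ and $B$ symplectically with round disks in $\C$, so that
$\theta$ is the polar angle on $\partial B$. Every element of $\G(P)$ is
Hamiltonian. So there is a function $H$ on $P\times S^1$, vanishing near
the boundary, such that the form $\beta+\sigma+H\,d\theta$ has the same
holonomy as $X$. As in remark~\ref{R:Match}, we identify $N$ with
$P\times S^1$ so that $\lambda|_N$ is this form up to an exact form.

Let $\rho$ be a nonincreasing radial function on $P$ which vanishes near
$\partial P$ and equals $1$ over the support of $H$. For a large constant
$\Lambda$ we have $H+\Lambda\rho\geq0$, and the graph domain
\[ \Gamma=\{(p,w)\in P\times\C \mid \pi|w|^2\leq|B|+H+\Lambda\rho\} \]
is strictly star-shaped. Let $X'$ be $X$ raised by $\Lambda\rho$. It
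matches $\Gamma$.

Replace $\Gamma\subset\C^2$ by $X'$. The result is exact and connected,
and outside a compact subset of the interior of $X'$ it agrees with the
complement of a slightly smaller copy of $\Gamma$. By the Gromov--McDuff
theorem, the identification near the boundary extends to a
symplectomorphism $X'\to\Gamma$. The two primitives differ by the
differential of a function which vanishes near $E$ and on the fiber
$\theta^{-1}(0)$, so we can interpolate linearly between them. Thus $X$ is
joined to $X'$, then to $\Gamma$, and then to $P\times B$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{P:Recognize}(2)]
Choose a path $(X_t,\lambda_t)$ of fibered cobordisms from $X_0=X$ to
$X_1=\Gamma(T\rho)$. Identify the faces $N_t$ with $P\times S^1$, smoothly
in $t$. We require these identifications to preserve $\theta$, to be the
given ones near $\partial N_t$ and on $\theta^{-1}(0)$, and to be the
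obvious one for $t=1$.

For $t=0$, remark~\ref{R:Match} supplies a second such identification. The
two differ by a based loop of diffeomorphisms of $P$ relative to
$\partial P$. Every such loop is contractible~\cite{ES}, so we may choose
the family to begin with the identification of remark~\ref{R:Match}. After
adding exact forms supported away from $E$, the forms
$\mu_t=\lambda_t|_{N_t}$ then satisfy
\[ \mu_0=\mu_1=\mu:=\beta+\sigma+T\rho\,d\theta . \]
The form $\mu$ is contact, because $\sigma>0$ on $\partial B$ and $\rho$ is
a plateau.

We now turn the loop $\mu_t$ into a contractible loop of contact forms.
Let $\rho'$ be a plateau equal to $1$ over the supports of $\rho$ and of
all the forms $\mu_t-\mu$. For $r,t\in[0,1]$ and a constant $\Lambda$ put
\[ e=r(\mu_t-\mu),\qquad L=\Lambda\,rt(1-t),\qquad
   \mu_{t,r}=\mu+e+L\rho'\,d\theta . \]
Where $\rho'\neq1$ we have $\mu_{t,r}=\beta+\sigma+L\rho'\,d\theta$, which
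is contact. Where $\rho'=1$ we have
\[ \mu_{t,r}\wedge d\mu_{t,r}
   =(\mu+e)\wedge d(\mu+e)+L\,d\theta\wedge d(\mu+e). \]
Since $\mu_0=\mu_1=\mu$, the $C^1$-norm of $e$ is at most $Crt(1-t)$. So
the first term differs from $\mu\wedge d\mu$ by at most $C'rt(1-t)$. The
form $d\theta\wedge d(\mu+e)$ is a convex combination of the positive forms
$d\theta\wedge d\mu$ and $d\theta\wedge d\mu_t$, so it has a uniform
positive lower bound. For large $\Lambda$, therefore, every $\mu_{t,r}$ is
a contact form.

Raise $X_t$ by $\Lambda t(1-t)\rho'$. This leaves $X_0$ and $X_1$ unchanged
and makes the form on $N_t$ equal to $\mu_{t,1}$. Near the corner all the
$X_t$ agree with $P\times B$, whose Liouville field points outward along
both faces. Round the corner in the same way for all $t$, keeping the
boundary transverse to this field, and so closely that the given compact
subset of $X$ is not touched. We obtain a path of Liouville domains
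$W_t\subset X_t$. Their boundary forms make a loop based at a contact form
$\alpha_*$, and the forms $\mu_{t,r}$ give a based contraction of this loop
through contact forms.

Apply Gray's theorem in the variable $r$, with $t$ as a parameter. It
gives a reparametrization of the boundaries $\partial W_t$, trivial for
$t=0$ and $t=1$, after which the boundary forms are $f_t\alpha_*$, with
$f_t>0$ and $f_0=f_1=1$. Fix a constant $A>\max f_t$. Let $W_t'$ be $W_t$
together with the part of the symplectization between $f_t\alpha_*$ and
$A\alpha_*$. The Liouville forms of the $W_t'$ do not depend on $t$ near
the boundary, so by Moser's argument $W_0'$ and $W_1'$ are
symplectomorphic. For $t=0$ and $t=1$ the Liouville flow identifies $W_t'$
with $(W_t,A\lambda_t)$. Hence $W_0$ is symplectomorphic to
$W_1\subset\Gamma(T\rho)$.
\end{proof}

\end{document}
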